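\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cla}{Claim}[section]

\begin{document}

\title{A short proof that 2-tough $2K_2$-free graphs are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    A graph is $2K_2$-free if any two disjoint edges in it are joined by an edge.
    Ota and Sanka proved that a 2-tough $2K_2$-free graph of order $n \geq 3$ has a Hamiltonian cycle.
    We give a proof of their theorem which takes about a page and quotes only Hall's theorem.
    The vertices of degree less than $n/3$ are independent, so they lie on a common cycle, and any longest cycle through them is Hamiltonian.
\end{abstract}

\section{Introduction}\label{intro}

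Write $\omega(G)$ for the number of components of a graph $G$.
Following Chv\'{a}tal \cite{Chvatal}, we call $G$ {\it $t$-tough} if each set $S \subseteq V(G)$ with $\omega(G-S) \geq 2$ has at least $t \cdot \omega(G-S)$ vertices.
A spanning cycle is called a {\it Hamiltonian cycle}, and a graph having one is {\it Hamiltonian}.
Being 1-tough is necessary for a graph to be Hamiltonian, and in 1973 Chv\'{a}tal proposed that a large enough toughness is sufficient.

\begin{cnj}[Chv\'{a}tal \cite{Chvatal}]\label{cnj:Chvatal}
    For some constant $t_0$, all $t_0$-tough graphs of order at least three are Hamiltonian.
\end{cnj}

The examples of Bauer, Broersma and Veldman \cite{BBV} rule out every $t_0<\frac{9}{4}$ for general graphs.
Our subject is the class of {\it $2K_2$-free} graphs, those in which no four vertices induce exactly two disjoint edges.
For this class, Broersma, Patel and Pyatkin \cite{BPP} established Conjecture \ref{cnj:Chvatal} with $t_0=25$, and Shan \cite{Shan3} with $t_0=3$.
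The value $t_0=2$ was conjectured by Gao and Pasechnik \cite{GP} and obtained by Ota and Sanka.

\begin{thm}[Ota and Sanka \cite{OS}]\label{thm:main}
    If $G$ is a $2$-tough $2K_2$-free graph of order at least three, then $G$ is Hamiltonian.
\end{thm}

The proof in \cite{OS}, which refines that in \cite{Shan3}, starts from the factor theorem of Enomoto, Jackson, Katerinis and Saito \cite{EJKS}.
It takes a 2-factor with the fewest cycles, sorts its vertices, edges and cycles into types, and reaches a contradiction in two cases, each using iterated path rotations.
Very recently, Chen, Fan and Liu answered a question of \cite{OS} by reaching the constant $\frac{3}{2}$, which is optimal by examples in \cite{Chvatal}.

\begin{thm}[Chen et al.~\cite{CFL}]\label{thm:CFL}
    If $G$ is a $\frac{3}{2}$-tough $2K_2$-free graph of order at least three, then $G$ is Hamiltonian.
\end{thm}

This gives a second proof of Theorem \ref{thm:main}.
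It begins with a cycle through a maximum independent set, and most of the work comes afterwards: a sequence of exchanges leading to a cycle that misses one vertex, an extremal choice in three stages, a second maximum independent set, and path rotations.

The purpose of this paper is a much shorter proof of Theorem \ref{thm:main}.
The new point is to begin with a cycle through the {\it vertices of degree less than $|V(G)|/3$}.
Once these vertices are on the cycle, the classical extension argument of Chv\'{a}tal and Erd\H{o}s \cite{CE} adds all the others, and no vertex ever has to leave the cycle.
Thus we need no 2-factors, exchanges or iterated rotations.
The degree count relies on the constant 2, and we do not reprove Theorem \ref{thm:CFL}.

\section{Terminology}\label{sec:term}

All graphs are finite and simple.
For a vertex $x$ of a graph $G$, we write $N_G(x)$ for its neighborhood and $d_G(x)$ for its degree, and for $X \subseteq V(G)$ we put $N_G(X)=\bigcup_{x \in X}N_G(x)$.
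A {\it $uv$-path} is a path with ends $u$ and $v$; its other vertices form its {\it interior}.

Each cycle $C$ is given an orientation.
The vertex following $u$ on $C$ is $u^+$, and $S^+=\{u^+ \mid u \in S\}$ for $S \subseteq V(C)$, so that $|S^+|=|S|$.
The paths on $C$ that run from $u$ to $v$ forward and backward are written $u\overrightarrow{C}v$ and $u\overleftarrow{C}v$, respectively.

A {\it system of distinct representatives} of a finite list of sets is a choice of one element from each term such that no element is chosen twice.
Hall's theorem \cite{Hall} states that such a system exists if, for every $m$, any $m$ terms of the list have at least $m$ elements in their union.

\section{Proof of Theorem \ref{thm:main}}

We prove every step, but the individual ingredients have earlier sources.
The construction in Lemma \ref{lem:cycle}, which obtains paths from Hall's theorem and joins their end edges by $2K_2$-freeness, is a simpler form of the one in Chen, Fan and Liu \cite[Lemmas 2.4--2.6]{CFL}.
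Lemma \ref{lem:extend} is the argument of \cite{CE}.
Claim \ref{cla:low} is a special case of a lemma of Ota and Sanka \cite[Lemma 3.2]{OS}, who also combine it with a degree bound coming from an independent set of successors.
Covering the vertices of small degree by disjoint three-vertex paths, and inserting vertices of large degree into a cycle, both occur in Shan's work on 15-tough $(P_2 \cup P_3)$-free graphs \cite{Shan15}; there the paths are absorbed into a cycle found beforehand.

We start with what toughness says about independent sets.

\begin{obs}\label{obs:tough}
    Let $G$ be a $2$-tough graph of order $n \geq 3$.
    Then $G$ is $2$-connected, and each independent set $X$ satisfies $|N_G(X)| \geq 2|X|$ and $|X| \leq \frac{n}{3}$.
\end{obs}
\begin{proof}
    A separating set has at least four vertices, so $G$ is 2-connected.
    This gives $|N_G(X)| \geq 2|X|$ when $|X| \leq 1$.
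    When $|X| \geq 2$, toughness gives the same inequality, because the vertices of $X$ are isolated in $G-N_G(X)$.
    Finally, $n \geq |X|+|N_G(X)| \geq 3|X|$.
\end{proof}

The first lemma produces a cycle, and the second describes a cycle that cannot be enlarged.

\begin{lem}\label{lem:cycle}
    In a $2$-tough $2K_2$-free graph $G$ of order at least three, each independent set $I$ is contained in a cycle.
\end{lem}
\begin{proof}
    If $|I| \leq 1$, this holds because $G$ is 2-connected.
    So let $I=\{x_1,\ldots,x_k\}$ with $k \geq 2$, and read indices modulo $k$.
    List each of the sets $N_G(x_i)$ twice.
    Any $m$ terms of this list come from at least $m/2$ vertices of $I$, so their union has at least $m$ elements by Observation \ref{obs:tough}.
    Hall's theorem now gives $2k$ distinct vertices $a_1,b_1,\ldots,a_k,b_k$ with $a_i,b_i \in N_G(x_i)$.
    None of them is in $I$.

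    As $G$ is $2K_2$-free, some edge joins the disjoint edges $x_ib_i$ and $a_{i+1}x_{i+1}$.
    Their four ends therefore induce a connected subgraph, which contains an $x_ix_{i+1}$-path $P_i$.
    The interior of $P_i$ is a subset of $\{b_i,a_{i+1}\}$, and it is nonempty since $I$ is independent.
    The $k$ pairs $\{b_i,a_{i+1}\}$ are disjoint from each other and from $I$.
    Hence $P_1 \cup \cdots \cup P_k$ is a cycle containing $I$.
\end{proof}

\begin{lem}\label{lem:extend}
    Let $C$ be a cycle of a graph $G$ such that no longer cycle contains $V(C)$.
    Let $H$ be a component of $G-V(C)$, and let $S=N_G(V(H)) \cap V(C)$.
    Then $S^+$ is an independent set disjoint from $S$.
\end{lem}
\begin{proof}
    For distinct $u,v \in S$, there is a $uv$-path $Q$ whose interior is nonempty and lies in $H$.
    If $v=u^+$, replace the edge $uv$ of $C$ by $Q$.
    If $u^+v^+ \in E(G)$, take the cycle
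    \[uQv\overleftarrow{C}u^+v^+\overrightarrow{C}u.\]
    Either would give a longer cycle containing $V(C)$, so $v \neq u^+$ and $u^+v^+ \notin E(G)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
    Put $n=|V(G)|$ and
    \[L=\left\{x \in V(G) \;\middle|\; d_G(x)<\frac{n}{3}\right\}.\]

    \begin{cla}\label{cla:low}
        The set $L$ is independent.
    \end{cla}
    \begin{proof}
        Suppose that $x,y \in L$ are adjacent.
        Then more than $\frac{n}{3}$ vertices lie outside $N_G(x) \cup N_G(y)$.
        By Observation \ref{obs:tough}, two of them are adjacent, and together with $x$ and $y$ they induce $2K_2$, a contradiction.
    \end{proof}

    By Claim \ref{cla:low} and Lemma \ref{lem:cycle}, some cycle contains $L$.
    Let $C$ be a longest such cycle, and suppose that it misses a vertex $x$.
    Let $H$ be the component of $G-V(C)$ containing $x$, and let $S=N_G(V(H)) \cap V(C)$, which is nonempty because $G$ is connected.
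    By Lemma \ref{lem:extend}, the set $S^+$ is independent and disjoint from $S$, so $S^+ \cup \{x\}$ is independent too.
    Observation \ref{obs:tough} and $x \notin L$ give
    \[|S|+1=|S^+ \cup \{x\}| \leq \frac{n}{3} \leq d_G(x).\]
    Thus $x$ has a neighbor outside $S$, which means that $H$ contains an edge.

    Now $H$ is a component of $G-S$ and $G$ is $2K_2$-free, so all other components of $G-S$ are single vertices.
    Each vertex of $S^+$ lies outside $S \cup V(H)$ and is therefore one of these components.
    Hence
    \[\omega(G-S) \geq |S^+|+1=|S|+1 \geq 2,\]
    which is impossible in a 2-tough graph.
    So $C$ is a Hamiltonian cycle of $G$.
\end{proof}

\end{document}
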